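\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem{mybem}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{mycol}[mydef]{Corollary}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myfact}[mydef]{Fact}
\newtheorem*{myclaim}{Claim}
\newtheorem{mysenx}{Theorem}
\renewcommand{\themysenx}{\Alph{mysenx}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
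\newcommand{\dT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\uhr}{\upharpoonright}

\title{The Possible Patterns of Friedman's Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E04, 03E35, 03E55}
\keywords{Friedman Property, Singular Cardinals, Martin's Maximum}

\begin{document}

\begin{abstract}
Assuming $\GCH$ at uncountable cardinals, we determine the possible truth values of Friedman's Property $F(\lambda,\kappa)$ for all numbers of colors $\lambda$ and all regular cardinals $\kappa$ simultaneously. Apart from the elementary restrictions there is an analogue of Silver's Theorem at successors of singular cardinals of cofinality at least $\omega_2$, and every pattern obeying these restrictions can be forced over a model of $\MM^{++}$. We also show that the separation of the instances at $\omega_2$, previously obtained from a supercompact cardinal, has exactly the strength of a Mahlo cardinal.
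\end{abstract}

\maketitle

Friedman \cite{Friedman} asked whether there is a cardinal $\kappa$ such that every coloring of $\kappa$ with two colors is constant on a closed set of ordertype $\omega_1$. Prikry and Solovay \cite{PrikrySolovay} showed that there is none in $L$. Shelah \cite[Chapter XI]{Shelah} showed from a Mahlo cardinal that $\omega_2$ can have this property, and under Martin's Maximum every regular $\kappa\geq\omega_2$ has it for any number of colors below $\kappa$ \cite{FMS}. Hilton \cite{Hilton} asked what can happen between these extremes. The closest work to ours is that of Jakob \cite{Jakob}. He used a supercompact cardinal to separate all numbers of colors at $\omega_2$, and he gave models where the property first appears at certain large cardinals or their successors.

These results suggest that the number of colors needed at $\kappa$ can be an arbitrary nondecreasing function of $\kappa$. We show that this is false: If $\mu$ is singular of cofinality at least $\omega_2$, the number of colors needed at $\mu^+$ is bounded in terms of what happens below $\mu$. Under $\GCH$ at uncountable cardinals we compute the exact bound and prove that there is no other obstacle. This gives a theorem in the style of Easton which describes all patterns at once. We also reduce the hypothesis of Jakob's separation theorem to the optimal one.

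Section 1 contains the definitions and the statements of our results. In section 2 we prove the restrictions. In section 3 we define a product which adds colorings according to a given pattern, and in section 4 we give a criterion for a set to contain a closed copy of $\omega_1$ after forcing with this product. In section 5 we use the criterion to realize every admissible pattern. Section 6 deals with consistency strength.

\section{Introduction and Preliminaries}

We write $E_\omega^\kappa$ for the set of ordinals below $\kappa$ of cofinality $\omega$. A function is \emph{normal} if it is strictly increasing and continuous, and a \emph{closed copy} is the range of a normal function with domain $\omega_1$. We call $f$ \emph{regressive} if $f(\alpha)<\max(\alpha,2)$ for all $\alpha$; this differs from the usual notion in two values only. $\GCH^*$ states that $2^\theta=\theta^+$ for all uncountable cardinals $\theta$. For finite $\lambda$ we let $\lambda^+:=\lambda+1$.

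\begin{mydef}
A function on a set of ordinals is \emph{good} if it is not constant on any closed copy contained in its domain.
\begin{enumerate}
\item (\cite{Jakob}) For regular $\kappa\geq\omega_2$ and a cardinal $1\leq\lambda\leq\kappa$, $F(\lambda,\kappa)$ states that there is no good regressive function from $\kappa$ into $\lambda$.
\item $\chi(\alpha)$ is the least cardinal $\lambda$ such that there is a good function from $\alpha$ into $\lambda$.
\item $\rho$ is the least ordinal on which there is no good regressive function. If there is no such ordinal, $\rho:=\infty$.
\end{enumerate}
\end{mydef}

By Lemma \ref{Basic}, $F(\lambda,\kappa)$ holds if and only if $\lambda<\chi(\kappa)$ or $\rho\leq\kappa$. So the pair $(\chi,\rho)$ decides every instance of $F$, as well as every instance of the version for arbitrary colorings. Our first result is a theorem of $\ZFC$ which resembles Silver's Theorem \cite{Silver}.

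\begin{mysenx}\label{ThmA}
Let $\mu$ be a singular cardinal with $\cf(\mu)\geq\omega_2$.
\begin{enumerate}
\item $\chi(\mu^+)\leq\chi(\mu)^{\cf(\mu)}$.
\item If $\mu$ is a strong limit, then $\rho\neq\mu^+$.
\end{enumerate}
\end{mysenx}

Call a cardinal \emph{critical} if it is the successor of a singular cardinal of cofinality at least $\omega_2$.

\begin{mydef}
Let $\Lambda$ be a class function from the regular cardinals $\geq\omega_2$ to the cardinals, and let $R$ be a regular cardinal $\geq\omega_2$ or $\infty$. For a singular cardinal $\mu$ let $\Lambda(\mu)$ be the supremum of the values of $\Lambda$ at regular cardinals below $\mu$. The pair $(\Lambda,R)$ is \emph{admissible} if the following holds:
\begin{enumerate}
\item[(P1)] $\Lambda$ is nondecreasing and $2\leq\Lambda(\kappa)\leq\kappa$ for all $\kappa$.
\item[(P2)] If $R<\infty$, then $\Lambda(R)=R$ and $R$ is not critical.
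\item[(P3)] If $\mu^+$ is critical and $\Lambda(\mu^+)>\max(\Lambda(\mu),\cf(\mu)^+)$, then
$$\Lambda(\mu^+)=\Lambda(\mu)^+,\qquad \cf(\Lambda(\mu))=\cf(\mu),$$
and the set of singular cardinals $\nu<\mu$ with $\Lambda(\nu^+)=\Lambda(\nu)<\Lambda(\mu)$ is nonstationary in $\mu$.
\end{enumerate}
\end{mydef}

Our main theorem says that these are exactly the possible patterns.

\begin{mysenx}\label{ThmB}
Assume $\GCH^*$.
\begin{enumerate}
\item The pair $(\chi,\rho)$ is admissible.
\item If $\MM^{++}$ holds and $(\Lambda,R)$ is admissible, there is a class forcing extension with the same cofinalities in which $\GCH^*$ holds, $\rho=R$ and $\chi(\kappa)=\Lambda(\kappa)$ for every regular $\kappa\geq\omega_2$.
\end{enumerate}
\end{mysenx}

The hypotheses of (2) are obtained from one supercompact cardinal by forcing with the iteration from \cite{FMS} over a model of $\GCH$. Jakob's separation at $\omega_2$ is the case of a constant $\Lambda$ and $R=\infty$. Note that, in contrast to Silver's Theorem, singular cardinals of cofinality $\omega_1$ impose no restriction.

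Hilton's question concerns the least ordinal $P(\lambda)$ with $\chi(P(\lambda))>\lambda$. Corollary \ref{CorHilton} lists its possible values under $\GCH^*$. For example, $P(2)$ can be any regular cardinal $\geq\omega_2$. On the other hand, $P(\omega_3)$ can be $\aleph_{\omega_1+1}$ or $\aleph_{\omega_3+1}$, but not $\aleph_{\omega_2+1}$.

For the separation at $\omega_2$ we find the exact consistency strength.

\begin{mysenx}\label{ThmC}
Let $\lambda$ be one of $3,4,\dots,\omega,\omega_1,\omega_2$. The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC$ + there is a Mahlo cardinal.
\item $\ZFC$ + $F(\lambda',\omega_2)$ holds for all $\lambda'<\lambda$ + $F(\lambda,\omega_2)$ fails.
\item $\ZFC$ + $\GCH$ + for every regular $\kappa\geq\omega_2$, $F(\lambda',\kappa)$ holds if and only if $\lambda'<\lambda$.
\end{enumerate}
\end{mysenx}

\subsection*{Forcing preliminaries}\hfill

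A poset is \emph{$\gamma$-strategically closed} if, in the game where two players build a descending sequence, the player COM who moves at the even stages (including limits) has a strategy which provides a move at every stage below $\gamma$. An Easton support product indexed by regular cardinals is written $\dP$, and $\dP_{\leq\nu}$, $\dP_{>\nu}$ and so on denote its parts. We use the same notation for generic filters. The following is Easton's argument \cite{Easton}, with strategies in place of closure (see \cite{Cummings}).

\begin{myfact}\label{FactEaston}
Assume $\GCH^*$. Let $\dP$ be the Easton support product of posets $\dP_\delta$ for regular $\delta\geq\omega_2$. Suppose that $\dP_\delta$ has size at most $\delta^+$, is $\delta^+$-cc.\ and is $\nu+1$-strategically closed (by uniformly given strategies) for all regular $\nu<\delta$. Then $\dP$ preserves $\ZFC$, cofinalities and $\GCH^*$. For regular $\nu$, $\dP_{>\nu}$ is $\nu+1$-strategically closed and adds no $\nu$-sequences of ordinals to the extension by $\dP_{\leq\nu}$. In particular, $\dP$ adds no $\omega_1$-sequences of ordinals.
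\end{myfact}

We use $\MM^{++}$ in the form due to Woodin, for which see \cite[Section 2.3]{Cox}. Part (2) below goes back to Larson \cite{Larson} and is a special case of \cite[Theorem 20]{Cox}.

\begin{myfact}\label{FactMM}
Assume $\MM^{++}$.
\begin{enumerate}
\item Let $\dR$ preserve stationary subsets of $\omega_1$, let $\Theta$ be large and regular and let $a\in H(\Theta)$. There are $X\prec H(\Theta)$ of size $\omega_1$ with $\omega_1\cup\{a,\dR\}\subseteq X$ and a filter $g$ on $\dR\cap X$ such that $g$ meets every dense set in $X$ and, whenever $\dot T\in X$ is a name for a stationary subset of $\omega_1$, the set $\{\xi\mid\exists r\in g\,(r\Vdash\xi\in\dot T)\}$ is stationary.
\item $\MM^{++}$ is preserved by posets in which every directed set of size at most $\omega_1$ has a lower bound.
\end{enumerate}
\end{myfact}

\section{Restrictions on the Pattern}

We begin with the elementary restrictions. The first part of the following lemma is essentially contained in \cite[Section 3]{Jakob}.

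\begin{mylem}\label{Basic}
\begin{enumerate}
\item $\chi(\omega_1)=2$, and for $\alpha\geq\omega_1$, $\chi(\alpha)$ is the supremum of $\chi(\delta)$ over the regular $\delta\leq\alpha$.
\item If $\rho<\infty$, then $\rho$ is a regular cardinal, $\rho\geq\omega_2$ and $\chi(\rho)=\rho$.
\item $F(\lambda,\kappa)$ holds if and only if $\lambda<\chi(\kappa)$ or $\rho\leq\kappa$.
\end{enumerate}
\end{mylem}

\begin{proof}
The characteristic function of a stationary and costationary subset of $\omega_1$ is good and regressive. Adding a last point to the domain of a function does not affect its goodness. Let $\alpha$ be a limit ordinal and $C\subseteq\alpha$ a club, and call the maximal intervals of $\alpha\smallsetminus C$ \emph{gaps}. A closed copy in $\alpha$ either meets $C$ in a closed copy or has a tail in a gap. Hence a function on $\alpha$ is good if its restrictions to $C$ and to all gaps are good. If $\alpha$ is singular and $\otp(C)<\alpha$, each of these pieces is enumerated by a normal function with domain below $\alpha$. Moving a function along such an enumeration preserves goodness and regressivity. By induction we obtain (1) and the first two assertions of (2).

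Suppose $\chi(\kappa)\leq\lambda<\kappa$ and $\lambda<\rho$. The union of a good regressive function on $\lambda$ and a good function from $[\lambda,\kappa)$ into $\lambda$ is a good regressive function from $\kappa$ into $\lambda$. This gives $\chi(\rho)=\rho$ and the only nontrivial case of (3).
\end{proof}

We will transfer colorings to $\mu^+$ along a continuous sequence of functions. Such transfers were used for square principles by Cummings, Foreman and Magidor \cite{CFM} and, at uncountable cofinalities, by Levine \cite{Levine}. For functions on a regular cardinal $\sigma$, the relations $<^*$ and $=^*$ hold modulo bounded sets.

\begin{mylem}\label{Scale}
Let $\sigma\geq\omega_2$ be regular and let $(\theta_i)_{i<\sigma}$ be a nondecreasing sequence of infinite cardinals with supremum $\theta$. There is a $<^*$-increasing sequence $(h_\alpha)_{\alpha<\theta^+}$ in $\prod_{i<\sigma}[2,\theta_i^+)$ such that:
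\begin{enumerate}
\item If $\cf(\alpha)=\omega$, $h_\alpha$ is the pointwise supremum of $(h_{\alpha_n})_{n<\omega}$ for some increasing sequence $(\alpha_n)_{n<\omega}$ cofinal in $\alpha$.
\item If $g\colon\omega_1\to\theta^+$ is normal, $\xi\mapsto h_{g(\xi)}(i)$ is normal for all large $i<\sigma$.
\end{enumerate}
\end{mylem}

\begin{proof}
If $\cf(\alpha)=\omega$, define $h_\alpha$ by (1). Otherwise write $\alpha$ as an increasing union of sets $a_i$ with $|a_i|\leq\theta_i$ and choose $h_\alpha(i)$ above $h_\beta(i)$ for all $\beta\in a_i$. Since $\sigma>\omega$, we have $h_\alpha=^*\sup_nh_{\beta_n}$ for \emph{every} increasing sequence $(\beta_n)_{n<\omega}$ cofinal in $\alpha$. So each of the $\omega_1$ many requirements for the normality of $\xi\mapsto h_{g(\xi)}(i)$ holds for all large $i$. As $\sigma>\omega_1$, (2) follows.
\end{proof}

For the next three proofs, fix a singular cardinal $\mu$ with $\sigma:=\cf(\mu)\geq\omega_2$ and a normal sequence $(\mu_i)_{i<\sigma}$ of singular cardinals above $\sigma$ which is cofinal in $\mu$. Let $(h_\alpha)_{\alpha<\mu^+}$ be given by Lemma \ref{Scale} for $\theta_i=\mu_i$. Given good functions $f_i$ on $\mu_i^+$, let
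$$v_\alpha:=(f_i(h_\alpha(i)))_{i<\sigma}.$$

\begin{mylem}\label{Transfer}
If $u$ is a function on an unbounded subset of $\sigma$, then $\{\alpha<\mu^+\mid u\subseteq v_\alpha\}$ contains no closed copy.
\end{mylem}

\begin{proof}
If a normal function $g$ maps $\omega_1$ into this set, choose $i\in\dom(u)$ such that $\xi\mapsto h_{g(\xi)}(i)$ is normal. Then $f_i$ has the constant value $u(i)$ on a closed copy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
For (1), choose the $f_i$ with values in $\chi(\mu)$. By Lemma \ref{Transfer}, $\alpha\mapsto v_\alpha$ is good.

For (2), assume $\rho\geq\mu^+$ and choose the $f_i$ to be regressive. For $\beta<\mu^+$ fix injections $e_{\beta,i}\colon h_\beta(i)\to\mu_i$. Let $\cA_\beta$ consist of the functions $u$ on unbounded subsets of $\sigma$ such that $u(i)<h_\beta(i)$ for all $i\in\dom(u)$ and the values $e_{\beta,i}(u(i))$ are bounded in $\mu$. Since $\mu$ is a strong limit, we can enumerate $\cA_\beta$ as $(u_{\beta,\varepsilon})_{\varepsilon<\mu}$.

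Let $\alpha\in E_\omega^{\mu^+}$. We have $v_\alpha(i)<h_\alpha(i)$ for all $i$. By Lemma \ref{Scale}(1) there is $\beta<\alpha$ with $v_\alpha(i)<h_\beta(i)$ for stationarily many $i$. By Fodor's Lemma, the values $e_{\beta,i}(v_\alpha(i))$ are bounded in $\mu$ on a stationary set. So $u_{\beta,\varepsilon}\subseteq v_\alpha$ for some $\varepsilon<\mu$, and we let $f(\alpha):=\mu\cdot\beta+\varepsilon$. For all other $\alpha$ let $f(\alpha):=0$.

The limit points of a closed copy have cofinality $\omega$, so $f$ is good by Lemma \ref{Transfer}. It is regressive on the club $C$ of nonzero ordinals closed under $\beta\mapsto\mu\cdot(\beta+1)$. Every gap of $C$ has ordertype below $\mu^+\leq\rho$ and therefore carries a good regressive function. As in Lemma \ref{Basic}, we obtain a good regressive function on $\mu^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(1)]
(P1) and (P2) follow from Lemma \ref{Basic} and Theorem \ref{ThmA}. For (P3), let $\lambda:=\chi(\mu)$ and assume $\chi(\mu^+)>\max(\lambda,\sigma^+)$. Theorem \ref{ThmA} and $\GCH^*$ give $\lambda>\sigma^+$ and $\chi(\mu^+)=\lambda^+$.

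Choose $f_i$ with values in $\chi(\mu_i^+)$. Let $\cA$ be the set of functions which map an unbounded subset of $\sigma$ into a bounded subset of $\lambda$. By $\GCH^*$, $|\cA|\leq\lambda$. If every $v_\alpha$ extended a member of $\cA$, Lemma \ref{Transfer} would give $\chi(\mu^+)\leq\lambda$. So some $v=v_\alpha$ converges to $\lambda$, which implies $\cf(\lambda)=\sigma$.

Suppose that $\chi(\mu_i^+)=\chi(\mu_i)<\lambda$ for stationarily many limit ordinals $i$. For these $i$ we have $v(i)<\chi(\mu_i)=\sup_{j<i}\chi(\mu_j)$. By Fodor's Lemma there is $j$ with $v(i)<\chi(\mu_j)<\lambda$ for stationarily many $i$, a contradiction.
\end{proof}

\begin{mybem}
Cardinal arithmetic cannot be omitted from Theorem \ref{ThmA}. Add a Cohen generic function from $\mu$ into $2$ to a model of $\MM$, using finite conditions. Every new closed copy contains an old one, so this function is good and $\chi(\mu)=2$. Since the forcing has size $\mu$, every stationary subset of $E_\omega^{\mu^+}$ contains a stationary set from the ground model and hence a closed copy. Therefore $\chi(\mu^+)=\rho=\mu^+$.
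\end{mybem}

\section{Adding Good Functions}

In this section and the next we assume $\GCH^*$ and fix an admissible pair $(\Lambda,R)$. A \emph{coordinate} is a regular cardinal $\delta\geq\omega_2$ such that $\delta<R$ or $\Lambda(\delta)<\delta$. Note that $R$ is not a coordinate.

Jakob \cite[Section 3]{Jakob} adds a good function on $\delta$ by initial segments. His poset is sufficiently strategically closed only if there are already good functions on the smaller cardinals, so it has to be iterated. We modify it by letting a condition refer to those functions before they are added. This allows us to use a product.

\begin{mydef}\label{DefQ}
Let $\delta$ be a coordinate. $\dQ_\delta$ consists of the functions $p$ with $\dom(p)\in\delta$ such that every $p(\alpha)$ is one of the following:
\begin{itemize}
\item a \emph{color}, i.e.\ an ordinal below $\Lambda(\delta)$, which in case $\delta<R$ must also be below $\max(\alpha,2)$;
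\item a \emph{pointer}, i.e.\ a pair $(\nu,\beta)$ where $\nu<\delta$ is regular and uncountable, $\beta<\nu$ and $\beta\leq\alpha$.
\end{itemize}
We require that for every $\gamma\leq\dom(p)$ of cofinality $\omega_1$, one of the following holds:
\begin{enumerate}
\item[(i)] There are two different colors, each of which $p$ takes on a stationary subset of $\gamma$.
\item[(ii)] There are $\nu$, a normal cofinal $g\colon\omega_1\to\gamma$ and a normal $g'\colon\omega_1\to\nu$ such that $p(g(\xi))=(\nu,g'(\xi))$ for all $\xi<\omega_1$.
\end{enumerate}
The ordering is end-extension.
\end{mydef}

\begin{mylem}\label{QClosed}
$\dQ_\delta$ has size $\delta$, is countably closed and is $\nu+1$-strategically closed for every regular $\nu<\delta$. Every condition has extensions of arbitrarily large length below $\delta$.
\end{mylem}

\begin{proof}
The size is given by $\GCH^*$, and the union of a countable descending sequence is a condition. Let $\nu<\delta$ be regular and uncountable. At successor stages COM appends the color $0$. At a limit stage $\xi\leq\nu$, COM forms the union of the earlier moves, which has some length $\alpha_\xi\geq\xi$, and appends the pointer $(\nu,\xi)$ if $\xi<\nu$. The map $\xi\mapsto\alpha_\xi$ is normal on the limit ordinals. Thus, if $\cf(\xi)=\omega_1$, the union satisfies (ii) at $\alpha_\xi$. If $\cf(\xi)\neq\omega_1$, there is no new requirement.

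By induction on $\alpha<\delta$, the set of conditions of length at least $\alpha$ is open dense. For limit $\alpha$ it is the intersection of $\cf(\alpha)$ many of the earlier sets, so we can use the strategic closure.
\end{proof}

Let $\dE$ be the Easton support product of the posets $\dQ_\delta$ over all coordinates. It is countably closed, Fact \ref{FactEaston} applies to it, and $|\dE_{\leq\nu}|\leq\nu$ for regular $\nu$. We write $f_\delta$ for the generic function added by $\dQ_\delta$.

\begin{mylem}\label{Upper}
$\dE$ forces that $\rho\geq R$ and that $\chi(\delta)\leq\Lambda(\delta)$ for all regular $\delta\geq\omega_2$.
\end{mylem}

\begin{proof}
We define functions $c_\delta$ on the regular $\delta\geq\omega_1$ by recursion. Let $c_{\omega_1}\colon\omega_1\to2$ be good. If $\delta\geq\omega_2$ is not a coordinate, then $\Lambda(\delta)=\delta$ and we let $c_\delta$ be the identity. Otherwise let $c_\delta(\alpha):=f_\delta(\alpha)$ if this is a color, and let $c_\delta(\alpha):=c_\nu(\beta)$ if $f_\delta(\alpha)=(\nu,\beta)$.

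By induction, $c_\delta$ maps into $\Lambda(\delta)$ and is regressive if $\delta<R$. Suppose $\delta$ is a coordinate and $c_\delta$ is constant on a closed copy with supremum $\gamma$. No $\omega_1$-sequences are added, so $f_\delta$ satisfies (i) or (ii) at $\gamma$ in the extension. Clearly (i) is impossible. In case (ii) we have $c_\delta\circ g=c_\nu\circ g'$, so $c_\nu$ is constant on a closed copy, contradicting the induction hypothesis. Hence every $c_\delta$ is good. As $\rho$ is regular or $\infty$, it follows that $\rho\geq R$.
\end{proof}

\section{Finding Closed Copies}

Fix a regular $\delta\geq\omega_2$, let $\dP:=\dE_{\leq\delta}$ and let $K$ be $\dP$-generic. In this section we consider only coordinates $\leq\delta$. Our aim is to find closed copies in $V[K]$ by applying $\MM^{++}$ in $V$ and showing that the resulting filter has a lower bound. The difficulty is that a model of size $\omega_1$ which contains a condition need not contain its whole support. This is where the critical cardinals enter.

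Let $Z$ be the disjoint union of $\dP$ and $\delta$. For $p\in\dP$, a countable $x\subseteq Z$ and a coordinate $\nu$, let
$$\ell_p(\nu):=\dom(p(\nu)),\qquad\ell_x(\nu):=\sup_{p\in x\cap\dP}\ell_p(\nu),\qquad\delta_x:=\sup(x\cap\delta).$$
For $B\subseteq E_\omega^\delta$ let $S(B):=\{x\in[Z]^\omega\mid\delta_x\in B\}$.

\begin{mydef}
\begin{enumerate}
\item A \emph{selector} is a function $w\in V$ on the coordinates such that $w(\nu)<\Lambda(\nu)$ for all $\nu$.
\item $x\in[Z]^\omega$ \emph{follows} $w$ on a set $J$ of coordinates if $f_\nu(\ell_x(\nu))=w(\nu)$ for all $\nu\in J$ with $\ell_x(\nu)>0$.
\item If $\delta$ is critical, a \emph{final set} is the set of all coordinates in $(\nu_0,\delta]$ for some regular $\nu_0<\delta$. Otherwise there is only one final set, namely $\{\delta\}$ if $\delta$ is a coordinate and $\emptyset$ if it is not.
\end{enumerate}
\end{mydef}

\begin{mylem}\label{Follow}
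Let $w$ be a selector. The following holds in $V[K]$:
\begin{enumerate}
\item Stationarily many $x\in[Z]^\omega$ follow $w$ on all coordinates.
\item If $\nu_0<\delta$ is regular and $B\subseteq E_\omega^\delta$ is stationary, then stationarily many $x\in S(B)$ follow $w$ on the coordinates $\leq\nu_0$.
\end{enumerate}
\end{mylem}

\begin{proof}
For (1), let $p$ force that $\dot F$ maps $[Z]^{<\omega}$ into $Z$. Take a countable $N\prec H(\Theta)$ containing $\dP,p,\dot F,w$ and let $x:=N\cap Z$. Let $q$ be the coordinatewise union of a descending $\omega$-sequence in $N\cap\dP$ which starts with $p$ and meets every dense set in $N$. By Lemma \ref{QClosed} and genericity, $\ell_q=\ell_x$, and $w(\nu)<\ell_q(\nu)$ whenever $\ell_q(\nu)>0$. So we can append the color $w(\nu)$ to $q(\nu)$ for each such $\nu$. The resulting condition forces that $x$ is closed under $\dot F$ and follows $w$.

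For (2), work in $V[K_{>\nu_0}]$, where $\dE_{\leq\nu_0}$ is countably closed and has size less than $\delta$. Let $p\in\dE_{\leq\nu_0}$ force that $\dot B$ is stationary and that $\dot F$ is as above. There is $p'\leq p$ such that $B':=\{\alpha\mid p'\Vdash\alpha\in\dot B\}$ is stationary. Now repeat the proof of (1) for $\dE_{\leq\nu_0}$ and $p'$, using a model $N$ with $\dP\in N$ and $\sup(N\cap\delta)\in B'$.
\end{proof}

On a final set, whether $x$ follows $w$ depends only on $\delta_x$:

\begin{mylem}\label{Tw}
In $V[K]$ there are a club $C\subseteq[Z]^\omega$ and, for each selector $w$, a stationary set $T_w\subseteq E_\omega^\delta$ such that every $x\in C$ with $\delta_x\in T_w$ follows $w$ on some final set.
\end{mylem}

\begin{proof}
It suffices to find a club $C$ of sets $x$ with $\cf(\delta_x)=\omega$ such that $\ell_x$ and $\ell_y$ agree on a final set whenever $x,y\in C$ and $\delta_x=\delta_y$. Indeed, we can then let $T_w$ be the set of $\delta_y$ for those $y\in C$ which follow $w$ on all coordinates, and this set is stationary by Lemma \ref{Follow}(1). If $\delta$ is a coordinate, then $\ell_x(\delta)=\delta_x$ for club many $x$. So we only have to consider the coordinates below a critical $\delta=\mu^+$.

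Work in $V$. Enumerate $\dP$ as $(r_\beta)_{\beta<\delta}$, repeating conditions if necessary, and let $(\mu_i)_{i<\sigma}$ be as in section 2. Given $\beta<\delta$, write $\beta$ as an increasing union of sets $a_i$ with $|a_i|\leq\mu_i$. For a coordinate $\nu\in(\mu_i,\mu_{i+1})$, the ordinal $\sup_{\beta'\in a_i}\ell_{r_{\beta'}}(\nu)$ is below $\nu$, and the set of all $\nu<\mu$ for which it is nonzero is an Easton set. Hence there is $r^*_\beta\in\dP$ such that, for each $\beta'<\beta$, we have $\ell_{r_{\beta'}}(\nu)\leq\ell_{r_\beta^*}(\nu)$ for all large $\nu<\mu$.

Let $C$ be a club of sets of the form $N\cap Z$, where $N\prec H(\Theta)$ is countable and contains $\dP$ and the sequences $(r_\beta)_{\beta<\delta}$ and $(r^*_\beta)_{\beta<\delta}$. Let $x,y\in C$ with $\delta_x=\delta_y$. Each $p\in x\cap\dP$ is $r_{\beta'}$ for some $\beta'\in x$, and there is $\beta\in y$ above $\beta'$. As $r_\beta^*\in y$, we get $\ell_p(\nu)\leq\ell_y(\nu)$ for all large $\nu<\mu$. Since $x$ is countable and $\cf(\mu)>\omega$, the same is true with $\ell_x$ in place of $\ell_p$. We finish by symmetry.
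\end{proof}

\begin{mydef}
In $V[K]$, a stationary set $B\subseteq E_\omega^\delta$ is \emph{safe} if there are a set $\cY$ of at most $\omega_1$ selectors and a final set $J_0$ such that
\begin{enumerate}
\item $B\cap T_w$ is stationary for every $w\in\cY$;
\item for every $\nu\in J_0$ there are $w,w'\in\cY$ with $w(\nu)\neq w'(\nu)$.
\end{enumerate}
\end{mydef}

The proof of the following theorem uses the general method for preserving forcing axioms described in \cite{Cox}. The idea of securing a lower bound by meeting two color classes of the generic function comes from \cite[Sections 4 and 5]{Jakob}.

\begin{mysen}\label{Safe}
Assume $\MM^{++}$ holds in $V$. Then in $V[K]$ every safe set contains a closed copy.
\end{mysen}

\begin{proof}
Let $p_0$ force that $\dot B$ is safe. As $\dP$ adds no $\omega_1$-sequences, we may assume that $p_0$ decides the witnesses $\cY$ and $J_0$. We will find $q\leq p_0$ which forces that $\dot B$ contains a closed copy.

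In the extension by $\dP$, the set $S(B)$ is projective stationary. Let $\dS$ consist of the continuous $\subseteq$-increasing sequences in $S(B)$ of countable successor length, ordered by end-extension. We use the standard properties of this poset (see \cite{FengJech}): It adds no countable sequences, it preserves stationary subsets of $\omega_1$, and it adds a continuous chain $(\dot x_\xi)_{\xi<\omega_1}$ in $S(B)$ with union $Z$. Moreover, if $S\subseteq S(B)$ is stationary, it forces that $\{\xi\mid\dot x_\xi\in S\}$ is stationary. The reason is that, for countable $N\prec H(\Theta)$ with $N\cap Z\in S(B)$, an $N$-generic sequence of conditions has a lower bound with value $N\cap Z$ at $N\cap\omega_1$.

Apply Fact \ref{FactMM}(1) to $(\dP\uhr p_0)*\dot\dS$, obtaining $g$ and a model $X$ which contains all objects mentioned so far. Note that $\cY\subseteq X$. Let $g_0$ be the directed set of first components of members of $g$, and let $x_\xi\in X$ be the value which $g$ gives to $\dot x_\xi$. Then $(x_\xi)_{\xi<\omega_1}$ is a continuous chain with union $X\cap Z$. Thus $\{\delta_{x_\xi}\mid\xi<\omega_1\}$ is a closed copy, and each of its elements is forced into $\dot B$ by a member of $g_0$. It therefore suffices to show that
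$$q(\nu):=\bigcup_{p\in g_0}p(\nu)$$
defines a condition. The support of $q$ is a union of $\omega_1$ many Easton sets and hence an Easton set. Fix $\nu$ in this support and let $\eta:=\dom(q(\nu))<\nu$.

By genericity, for each $\xi$ there is $p\in g_0$ such that $\ell_p>\ell_{x_\xi}$ wherever $\ell_{x_\xi}>0$. Also every $p\in g_0$ belongs to some $x_\xi$. So the map $\xi\mapsto\ell_{x_\xi}(\nu)$ is continuous and nondecreasing, and it has supremum $\eta$ without attaining it. In particular $\cf(\eta)=\omega_1$. All proper initial segments of $q(\nu)$ are conditions, so it remains to verify (i) at $\eta$.

\begin{myclaim}
Let $w\in X$ be a selector and let $\cJ\in X$ be a family of sets of coordinates such that $\nu\in J$ for all $J\in\cJ\cap X$. Assume $p_0$ forces that stationarily many $x\in S(\dot B)$ follow $w$ on a member of $\cJ$. Then $q(\nu)$ takes the color $w(\nu)$ on a stationary subset of $\eta$.
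\end{myclaim}

\begin{proof}
The set of $\xi$ such that $\dot x_\xi$ follows $w$ on a member of $\cJ$ is forced to be stationary and has a name in $X$. Let $T$ be the stationary set which $g$ assigns to this name. For $\xi\in T$, genericity gives $J\in\cJ\cap X$ and a member of $g_0$ which forces that $x_\xi$ follows $w$ on $J$. Since $\nu\in J$, we have $q(\nu)(\ell_{x_\xi}(\nu))=w(\nu)$ for all large $\xi\in T$. The map $\xi\mapsto\ell_{x_\xi}(\nu)$ is normal on a club, so the claim follows.
\end{proof}

\emph{Case 1:} $\nu\leq\nu_0$ for some regular $\nu_0\in X\cap\delta$. Let the only member of $\cJ$ be the set of coordinates $\leq\nu_0$. By Lemma \ref{Follow}(2), the claim applies to the constant selectors $0$ and $1$. This gives (i).

\emph{Case 2:} Case 1 fails. We first check that $\nu$ belongs to every final set in $X$. This is clear if $\delta$ is critical or if $\nu=\delta$. In the remaining situations Case 1 would apply. If $\delta$ is the successor of a regular cardinal, that cardinal is in $X$. If $\delta=\mu^+$ with $\mu$ singular and $\cf(\mu)\leq\omega_1$, then $X\cap\mu$ is cofinal in $\mu$. If $\delta$ is inaccessible, $\nu$ lies in the support of some $p\in X$, and the part of this support below $\delta$ has a bound in $X\cap\delta$.

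In particular $\nu\in J_0$, so there are $w,w'\in\cY$ with $w(\nu)\neq w'(\nu)$. By Lemma \ref{Tw} and the definition of safety, the claim applies to $w$ and $w'$, with $\cJ$ the family of final sets. Again we obtain (i).
\end{proof}

\section{Realizing the Admissible Patterns}

Condition (P3) allows $\chi(\mu^+)=\cf(\mu)^+$ even if $\chi(\mu)=2$. This cannot be achieved without changing the structure at $\sigma=\cf(\mu)$. For instance, if $\sigma$ is measurable and $\chi(\mu)=2$, then the limit of $v_\alpha$ along a measure defines a good coloring of $\mu^+$ with two colors. We therefore begin with a preparation, which is in the spirit of Prikry's forcing for negative polarized partition relations \cite{Prikry}.

\subsection*{The preparation}\hfill

A family of sets of size $\omega_1$ is \emph{free} if it can be made pairwise disjoint by removing a countable set from each member.

\begin{mydef}
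Let $\sigma\geq\omega_2$ be regular. $\dA_\sigma$ consists of the tuples $p=(a_p,\beta_p,t_p,\cE_p)$ such that $a_p\in[\sigma^+]^{<\sigma}$, $\beta_p<\sigma$, $t_p\colon a_p\times\beta_p\to2$ and $\cE_p$ is a free family of subsets of $a_p$ of ordertype $\omega_1$. We let $q\leq p$ if each component of $q$ includes the corresponding component of $p$ and
\begin{enumerate}
\item $Y\cap a_p$ is countable for all $Y\in\cE_q\smallsetminus\cE_p$;
\item $t_q$ is not constant on $Y\times\{i\}$ whenever $Y\in\cE_p$ and $\beta_p\leq i<\beta_q$.
\end{enumerate}
\end{mydef}

Any ordinal below $\sigma^+$ can be added to $a_p$. By freeness there is a function from $a_p$ into $2$ which is not constant on any member of $\cE_p$, so $\beta_p$ can be increased arbitrarily. Hence $\dA_\sigma$ adds functions $t_\zeta\colon\sigma\to2$ for $\zeta<\sigma^+$ and a family $\cE_\sigma$ such that
\begin{equation}\label{Split}
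\text{for every }Y\in\cE_\sigma,\quad\{t_\zeta(i)\mid\zeta\in Y\}=\{0,1\}\text{ for all large }i<\sigma.
\end{equation}
We let $U_\sigma$ state that every function from $\sigma^+$ into $\sigma$ is constant on a member of $\cE_\sigma$.

\begin{mylem}\label{ALemma}
Assume $\sigma^{<\sigma}=\sigma$.
\begin{enumerate}
\item $\dA_\sigma$ is $\nu+1$-strategically closed for all $\nu<\sigma$, and its directed subsets of size at most $\omega_1$ have lower bounds.
\item $\dA_\sigma$ has size $\sigma^+$, is $\sigma^+$-cc.\ and forces $U_\sigma$.
\end{enumerate}
\end{mylem}

\begin{proof}
For (1), let $(p_\xi)_{\xi<\eta}$ with $\eta<\sigma$ be either an enumeration of a directed set with $\eta\leq\omega_1$, or a descending sequence in which componentwise unions are taken at all limit stages. We show that the componentwise union of the sequence is a lower bound. Only freeness needs an argument. Suppose that $Y$ first appears in $\cE_{p_\xi}$. Then $Y\cap a_{p_{\xi'}}$ is countable for each $\xi'<\xi$. In the first case $\xi$ is countable and in the second it is not a limit, so $Y$ has countable intersection with $\bigcup_{\xi'<\xi}a_{p_{\xi'}}$. Remove from $Y$ this intersection and the countable set given by the freeness of $\cE_{p_\xi}$. The resulting sets are pairwise disjoint.

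For (2), the size is clear. Let $(p_\zeta)_{\zeta<\sigma^+}$ be conditions with $\zeta\in a_{p_\zeta}$ and let $k\colon\sigma^+\to\sigma$. By the $\Delta$-system lemma and $\sigma^{<\sigma}=\sigma$, there is $Y\subseteq\sigma^+$ of ordertype $\omega_1$ with the following properties:
\begin{itemize}
\item The sets $a_{p_\zeta}$ for $\zeta\in Y$ form a $\Delta$-system whose root $r$ is an initial segment of each of them and is disjoint from $Y$.
\item $k(\zeta)$, $\beta_{p_\zeta}$, $t_{p_\zeta}\uhr(r\times\beta_{p_\zeta})$ and $\cE_{p_\zeta}\cap\mathcal{P}(r)$ do not depend on $\zeta\in Y$.
\end{itemize}
Let $q$ be the componentwise union of the $p_\zeta$ for $\zeta\in Y$, with $Y$ added to the last component. A member of $\cE_{p_\zeta}$ has ordertype $\omega_1$, so it is either a subset of $r$ or has countable intersection with $r$. Also $Y\cap a_{p_\zeta}=\{\zeta\}$. Thus $q\leq p_\zeta$ for all $\zeta\in Y$, provided that $\cE_q$ is free. To see that it is, shrink the subsets of $r$ according to one fixed $p_\zeta$, shrink the other members of each $\cE_{p_\zeta}$ according to $p_\zeta$ and remove $r\cup\{\zeta\}$ from them, and keep all of $Y$.

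This proves the chain condition. Given $p$ and a name $\dot k$ for a function from $\sigma^+$ into $\sigma$, apply the argument to conditions $p_\zeta\leq p$ forcing $\dot k(\zeta)=k(\zeta)$. Then $q$ forces that $\dot k$ is constant on $Y\in\cE_\sigma$.
\end{proof}

From now on assume $\MM^{++}$ and $\GCH^*$ in $V$, and let $(\Lambda,R)$ be admissible. Let $H$ be generic for the Easton support product $\dA$ of the $\dA_\sigma$. By Fact \ref{FactEaston}, $V[H]$ has the same cofinalities and satisfies $\GCH^*$, so $(\Lambda,R)$ remains admissible. Let $K$ be generic for the product $\dE$ as defined in $V[H]$.

Fix a regular $\delta\geq\omega_2$ and let $W:=V[H_{\leq\delta}]$. By Fact \ref{FactMM}(2) and Lemma \ref{ALemma}, $W$ satisfies $\MM^{++}$. The models $W$ and $V[H]$ have the same $\delta$-sequences of ordinals. So they compute the same poset $\dE_{\leq\delta}$, which has size at most $\delta$, and every subset of $\delta$ in $V[H][K]$ belongs to $W[K_{\leq\delta}]$.

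\begin{mylem}\label{UPres}
If $\sigma\in[\omega_2,\delta)$ is regular, $U_\sigma$ holds in $W[K_{\leq\delta}]$.
\end{mylem}

\begin{proof}
$U_\sigma$ is preserved by any poset of size at most $\sigma$: Given $p$ and $\dot k$, choose $p_\zeta\leq p$ forcing $\dot k(\zeta)=k(\zeta)$ and apply $U_\sigma$ to $\zeta\mapsto(p_\zeta,k(\zeta))$. Hence it suffices to prove $U_\sigma$ in $W[K_{(\sigma,\delta]}]$.

Let $V':=V[H_{(\sigma,\delta]}]$, so that $W=V'[H_{\leq\sigma}]$. In $V'$, let $\dT$ be the termspace forcing (see \cite{Cummings}) of $\dA_{\leq\sigma}$-names for conditions in $\dE_{(\sigma,\delta]}$. Then $\dA_{\leq\sigma}\times\dT$ projects onto $\dA_{\leq\sigma}*\dot\dE_{(\sigma,\delta]}$, and $\dT$ is $\sigma+1$-strategically closed, since COM can follow a name for a winning strategy. So $W[K_{(\sigma,\delta]}]$ is contained in a model $V'[T][H_\sigma][H_{<\sigma}]$, where $T\times H_\sigma\times H_{<\sigma}$ is generic over $V'$ for $\dT\times\dA_\sigma\times\dA_{<\sigma}$.

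The model $V'[T]$ has the same $\sigma$-sequences of ordinals as $V$. It therefore has the same $\sigma^+$ and the same $\dA_\sigma$, and it satisfies $\sigma^{<\sigma}=\sigma$. By Lemma \ref{ALemma} and $|\dA_{<\sigma}|\leq\sigma$, $U_\sigma$ holds in $V'[T][H_\sigma][H_{<\sigma}]$. Thus it also holds in the smaller model.
\end{proof}

\subsection*{The final model}\hfill

\begin{proof}[Proof of Theorem \ref{ThmB}(2)]
We show that $V[H][K]$ is as required. In view of Lemma \ref{Upper}, we have to prove the following for all regular $\delta\geq\omega_2$, which we do by induction:
\begin{enumerate}
\item[(a)] If $\lambda<\Lambda(\delta)$, no function $c\colon\delta\to\lambda$ is good.
\item[(b)] If $\delta=R$, no regressive function $c$ on $\delta$ is good.
\end{enumerate}
Any such $c$ lies in $W[K_{\leq\delta}]$. We work in this model and apply section 4 with ground model $W$. By Theorem \ref{Safe} it suffices to find a safe set on which $c$ is constant.

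If $\delta=R$, then $\delta$ is neither critical nor a coordinate. The final set is empty, so every stationary subset of $E_\omega^\delta$ is safe and (b) follows from Fodor's Lemma. We turn to (a). By the induction hypothesis we may assume that $\lambda\geq\Lambda(\nu)$ for all regular $\nu\in[\omega_2,\delta)$.

\begin{myclaim}
There is a sequence $(w_\zeta)_{\zeta<\tau}$ of selectors with the following property. For every $k\colon\tau\to\lambda$ there are a final set $J_0$ and a nonempty $Y\subseteq\tau$ of size at most $\omega_1$ such that $k$ is constant on $Y$ and $|\{w_\zeta(\nu)\mid\zeta\in Y\}|\geq2$ for all $\nu\in J_0\cap\delta$.
\end{myclaim}

\begin{proof}
If $\delta$ is not critical, a single selector suffices. Let $\delta=\mu^+$ be critical and let $\sigma$ and $(\mu_i)_{i<\sigma}$ be as in section 2, chosen in $W$. A function $v\in W$ on $\sigma$ with $v(i)<\Lambda(\mu_i^+)$ for all large $i$ induces a selector: For these $i$ it takes the value $v(i)$ at the coordinates in $(\mu_i,\mu_{i+1})$, and elsewhere it takes the value $0$.

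If $\lambda\leq\sigma$, use the selectors induced by the functions $t_\zeta$ added by $\dA_\sigma$. They work by Lemma \ref{UPres} and \eqref{Split}.

If $\lambda>\sigma$, then $\Lambda(\delta)>\lambda\geq\max(\Lambda(\mu),\sigma^+)$. By (P3), $\lambda=\Lambda(\mu)$ is singular of cofinality $\sigma$, and we can choose the $\mu_i$ such that, for every $i$, either $\Lambda(\mu_i)=\lambda$ or $\Lambda(\mu_i^+)>\Lambda(\mu_i)$. It follows that there is a nondecreasing sequence $(\theta_i)_{i<\sigma}$ of infinite cardinals with supremum $\lambda$ such that $\theta_i^+\leq\Lambda(\mu_i^+)$ for all large $i$. Indeed, if $\Lambda(\mu_i)=\lambda$ for some $i$, any increasing sequence of infinite cardinals converging to $\lambda$ works, and otherwise we take $\theta_i:=\max(\Lambda(\mu_i),\omega)$. Lemma \ref{Scale} gives $\lambda^+$ many pairwise eventually different functions in $\prod_i\theta_i^+$. Use the selectors induced by them, and let $Y$ consist of two indices with the same value under $k$.
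\end{proof}

For $a<\Lambda(\delta)$, let $w_\zeta^a$ be $w_\zeta$ with its value at $\delta$ changed to $a$ (or just $w_\zeta$, if $\delta$ is not a coordinate). As $\lambda<\delta$, there is $k(\zeta,a)<\lambda$ such that $c$ takes the value $k(\zeta,a)$ on a stationary subset of $T_{w_\zeta^a}$. As $\lambda<\Lambda(\delta)$, there are $a_\zeta\neq b_\zeta$ with $k(\zeta,a_\zeta)=k(\zeta,b_\zeta)=:k(\zeta)$. Take $J_0$ and $Y$ as in the claim, and let $k^*$ be the value of $k$ on $Y$. Then $J_0$ and
$$\cY:=\{w_\zeta^{a_\zeta},w_\zeta^{b_\zeta}\mid\zeta\in Y\}$$
witness that $\{\alpha\in E_\omega^\delta\mid c(\alpha)=k^*\}$ is safe.
\end{proof}

We can now answer Hilton's question under $\GCH^*$. By Lemma \ref{Basic}, if $\lambda\geq2$ and $P(\lambda)$ exists, it is a regular cardinal above $\max(\lambda,\omega_1)$.

\begin{mycol}\label{CorHilton}
Assume $\MM^{++}$ and $\GCH^*$. Let $\lambda\geq2$ be a cardinal and let $\kappa>\max(\lambda,\omega_1)$ be regular. The following are equivalent:
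\begin{enumerate}
\item $P(\lambda)=\kappa$ holds in an extension which preserves cofinalities and $\GCH^*$.
\item If $\kappa=\mu^+$ is critical, then $\lambda\leq\cf(\mu)$ or $\cf(\lambda)=\cf(\mu)$.
\end{enumerate}
\end{mycol}

\begin{proof}
Suppose $P(\lambda)=\mu^+$ is critical and $\lambda>\cf(\mu)$. Then $\chi(\mu)\leq\lambda<\chi(\mu^+)$, so (P3) gives $\lambda=\chi(\mu)$ and $\cf(\lambda)=\cf(\mu)$. Conversely, let $\Lambda(\nu):=\min(\nu,\lambda)$ for $\nu<\kappa$ and $\Lambda(\nu):=\lambda^+$ for $\nu\geq\kappa$. If (2) holds, $(\Lambda,\infty)$ is admissible and Theorem \ref{ThmB} applies.
\end{proof}

\section{Consistency Strength}

In this section we prove Theorem \ref{ThmC}. For a stationary $B\subseteq E_\omega^{\omega_2}$, let $\dP(B)$ consist of the normal functions from countable successor ordinals into $B$, ordered by end-extension. This poset adds a closed copy in $B$ which is cofinal in $\omega_2^V$. It keeps every stationary $A\subseteq B$ stationary, because there are generic conditions for all countable models $N$ with $\sup(N\cap\omega_2)\in A$.

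We iterate these posets using Jensen's subcomplete forcing. The following is from \cite[Chapters 3 and 4]{Jensen}; see \cite{SakaiSwitzer} for the role of $\CH$.

\begin{myfact}\label{FactJensen}
Subcomplete posets add no reals, preserve stationary subsets of $\omega_1$ and are closed under two-step iterations. Countably closed posets are subcomplete, and under $\CH$ so is $\dP(B)$. Suppose that $(\dP_\alpha)_{\alpha\leq\kappa}$ is a revised countable support iteration of nontrivial subcomplete posets such that each $\dP_{\alpha+1}$ forces $|\dP_\alpha|\leq\omega_1$. Then each $\dP_\beta$ is subcomplete, and each quotient $\dP_\beta/G_\alpha$ is subcomplete in $V[G_\alpha]$.
\end{myfact}

\begin{mysen}\label{Mahlo}
Assume $\GCH$ and let $\kappa$ be a Mahlo cardinal. Let $\lambda$ be one of $2,3,\dots,\omega,\omega_1,\omega_2$, where $\omega_2$ refers to the extension. There is a forcing extension satisfying $\GCH$ in which $\kappa=\omega_2$, $\chi(\omega_2)=\lambda$ and $\rho>\omega_2$.
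\end{mysen}

\begin{proof}
In any model, let $\dQ$ denote the poset $\dQ_{\omega_2}$ of Definition \ref{DefQ} for $\Lambda(\omega_2)=\lambda$ and $R=\infty$. Define a revised countable support iteration $(\dP_\nu)_{\nu\leq\kappa}$ as follows. At an inaccessible stage $\nu<\kappa$, force with $\dQ$, then choose a stationary $B\subseteq E_\omega^{\omega_2}$ generically (by the atomic poset whose atoms are these sets, which is countably closed), and then force with $\dP(B)$. End every stage $\nu$, inaccessible or not, with $\Coll(\omega_1,|\dP_\nu|+\omega_1)$.

Fact \ref{FactJensen} applies to this iteration. As usual, for inaccessible $\nu\leq\kappa$, the poset $\dP_\nu$ is a direct limit, can be viewed as a subset of $V_\nu$, is $\nu$-cc.\ and forces $\GCH$ and $\nu=\omega_2$. Our final model is the extension by $\dP_\kappa*\dot\dQ$. It satisfies $\GCH$, and $\chi(\omega_2)\leq\lambda$ and $\rho>\omega_2$ hold by the proof of Lemma \ref{Upper}.

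Assume toward a contradiction that $(p,\dot q)$ forces that $\dot c\colon\kappa\to\lambda'$ is good, where $\lambda'<\lambda$. In particular $\lambda'\leq\omega_1$. Since $\kappa$ is Mahlo, there is $X\prec H(\Theta)$ containing all these objects such that $X\cap V_\kappa=V_\nu$ for an inaccessible $\nu<\kappa$. Let $j\colon M\to X$ be the inverse of the transitive collapse. Then $j(\nu)=\kappa$, $j(\dP_\nu)=\dP_\kappa$ and $p\in\dP_\nu$.

Let $G_\nu$ be $\dP_\nu$-generic with $p\in G_\nu$. The models $M[G_\nu]$ and $V[G_\nu]$ have the same $H(\omega_2)$ and thus the same poset $\dQ$. Let $\bar K$ be generic for it over $V[G_\nu]$, containing $j^{-1}(\dot q)^{G_\nu}$. Let $\bar f:=\bigcup\bar K$ and $\bar c:=j^{-1}(\dot c)^{G_\nu*\bar K}$, a function from $\nu$ into $\lambda'$. As in Lemma \ref{Follow}(1), $\bar f$ takes each of its more than $\lambda'$ colors on a stationary subset of $E_\omega^\nu$. By the pigeonhole principle there is $B\subseteq E_\omega^\nu$ such that $\bar c$ is constant on $B$ and $\bar f$ takes two different colors on stationary subsets of $B$.

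Extend $G_\nu*\bar K$ to a $\dP_\kappa$-generic filter $G$ which chooses $B$ at stage $\nu$. After forcing with $\dP(B)$, the set $B$ contains a closed copy, $\nu$ has cofinality $\omega_1$ and $\bar f$ satisfies (i) at $\nu$. Ordinals below $\nu$ have cofinality at most $\omega_1$ in $V[G_\nu]$. Properties (i) and (ii) at ordinals of cofinality $\omega_1$ are preserved by any forcing which preserves stationary subsets of $\omega_1$. Hence $\bar f$ is a condition in $\dQ^{V[G]}$. Let $K$ be generic for this poset with $\bar f\in K$.

The embedding $j$ lifts to $M[G_\nu]\to H(\Theta)[G]$, and the lift fixes every element of $\bar K$. So it lifts further to $M[G_\nu][\bar K]\to H(\Theta)[G][K]$. It follows that $(p,\dot q)\in G*K$ and $\dot c^{G*K}\uhr\nu=\bar c$. Therefore $\dot c^{G*K}$ is constant on a closed copy, a contradiction.
\end{proof}

The remaining ingredient is the square argument of Prikry and Solovay \cite{PrikrySolovay}. Lower bounds of this kind are known (see \cite[Chapter XI, \S7]{Shelah}), and we include the short proof. The results of Jensen on $L$ which we use can be found in \cite{Devlin}.

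\begin{mylem}\label{Lower}
\begin{enumerate}
\item If $\omega_2$ is not Mahlo in $L$, then $\chi(\omega_2)=2$.
\item If $0^\#$ does not exist, then $\chi(\kappa)=\chi(\omega_2)$ for all $\kappa\geq\omega_2$, and $\rho$ is $\omega_2$ or $\infty$.
\end{enumerate}
\end{mylem}

\begin{proof}
For (2), let $(C_\alpha)_\alpha$ be the global square sequence of $L$. Thus, for every limit ordinal $\alpha$ which is singular in $L$, $C_\alpha$ is a club in $\alpha$ of ordertype below $\alpha$, and every limit point $\beta<\alpha$ of $C_\alpha$ is singular in $L$ and satisfies $C_\beta=C_\alpha\cap\beta$. Extend a good function $c\colon\omega_2\to\chi(\omega_2)$ to all ordinals by letting $c(\alpha):=c(\otp(C_\alpha))$ if $C_\alpha$ is defined and $c(\alpha):=0$ otherwise.

Suppose $\gamma$ is the least supremum of a closed copy on which $c$ is constant. Then $\gamma>\omega_2$ and $\cf(\gamma)=\omega_1$, so $\gamma$ is singular in $L$ by the covering lemma. We may assume that the copy consists of limit points of $C_\gamma$ above $\omega_2$. Its image under $\alpha\mapsto\otp(C_\alpha)$ is a closed copy with supremum $\otp(C_\gamma)<\gamma$ on which $c$ is constant, a contradiction. The statement about $\rho$ follows from $\chi(\rho)=\rho$.

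In case (1), $\square_{\omega_1}$ holds. The same argument works below $\omega_2$, starting from a good function from $\omega_1$ into $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Clearly (3) implies (2). If (2) holds, then $\rho>\omega_2$ and $\chi(\omega_2)>2$ by Lemma \ref{Basic}, so $\omega_2$ is Mahlo in $L$ by Lemma \ref{Lower}(1). Given a Mahlo cardinal, apply Theorem \ref{Mahlo} over $L$. By Lemma \ref{Lower}(2), the extension satisfies $\rho=\infty$ and $\chi(\kappa)=\lambda$ for all $\kappa\geq\omega_2$. By Lemma \ref{Basic}(3), it is a model of (3).
\end{proof}

\begin{mybem}
Two problems remain open. Lemma \ref{Lower} shows that a Mahlo cardinal cannot suffice for the patterns in Theorem \ref{ThmB} with nonconstant $\Lambda$, but we do not know their exact consistency strength. We also do not know a description of the possible patterns when $\GCH^*$ fails; by Theorem \ref{ThmA}, it has to involve cardinal exponentiation.
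\end{mybem}

\end{document}
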